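\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ce}{\mathrm{e}}
\newcommand{\Pro}[1]{\mathbf{Pr}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[\,#1\,\right]}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Balls into Bins via Local Search: The Heavily Loaded Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the local search allocation, each ball starts at a random vertex of an $n$-vertex graph and walks to neighbors of smaller load until it reaches a local minimum.
Bogdan, Sauerwald, Stauffer and Sun proved that $n$ balls give a maximum load of $\Theta(\log\log n)$ on bounded-degree expanders.
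We extend their theorem to an arbitrary number $m$ of balls.
On every bounded-degree expander, all loads are within $\Oh(\log\log n)$ of their expectations, for every $m$.
If the expander is vertex transitive, the maximum load is $m/n+\Theta(\log\log n)$ for every $m\geq n$. The best previous bound on the additive term that holds for all $m$ was $\Oh(\log n)$.
Transitivity cannot be dropped: we construct bounded-degree expanders on which the maximum load exceeds the average by $\Omega(\log n)$.
Finally, on the hypercube all loads are $m/n\pm\Oh(1)$ for every $m$.
\end{abstract}

\section{Introduction}

If each of $n$ balls goes to the less loaded of two bins chosen at random from $n$ bins, the maximum load is $\Theta(\log\log n)$~\cite{ABKU99}.
Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV06} showed that this imbalance does not accumulate: after any number $m\geq n$ of balls, the maximum load is $m/n+\Oh(\log\log n)$.

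Bogdan, Sauerwald, Stauffer and Sun~\cite{BSSS13} introduced a process that uses only local information, the \emph{local search allocation}.
The bins are the vertices of a connected graph $G$, and the balls arrive one at a time.
A ball is born at a uniformly random vertex. As long as its current vertex has a neighbor of strictly smaller load, it moves to a least loaded neighbor, with ties broken uniformly at random. It is placed where it stops.
We write $X_v^{(m)}$ for the load of $v$ after $m$ balls, and $X_{\max}^{(m)}$ and $X_{\min}^{(m)}$ for the largest and smallest loads.

The main theorem of~\cite{BSSS13} states that $X^{(n)}_{\max}=\Theta(\log\log n)$ on bounded-degree expanders.
Bringmann, Sauerwald, Stauffer and Sun~\cite{BSSS16} determined the order of $X^{(n)}_{\max}$ on all vertex-transitive graphs of bounded degree, and also considered $m>n$.
For bounded-degree expanders they obtained
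\[
   X^{(m)}_{\max}=\Oh\Big(\frac mn+\log\log n\Big)
   \qquad\text{and}\qquad
   X^{(m)}_{\max}\leq \frac mn+\Oh(\log n).
\]
The first bound loses a constant factor in the leading term. The second comes from the diameter.
To our knowledge these are the best bounds known.
The natural question is whether the theorem of Berenbrink et al.\ holds for local search on expanders. We show that it does for vertex-transitive expanders, and that it does not in general.

\begin{thm}[Vertex-transitive expanders]\label{thm:main}
   Let $G$ be a vertex-transitive expander of constant degree. For every $m\geq n$, with probability $1-o(1)$ as $n\to\infty$,
   \[
      X^{(m)}_{\max}=\frac mn+\Theta(\log\log n)
      \qquad\text{and}\qquad
      X^{(m)}_{\min}\geq \frac mn-\Oh(\log\log n).
   \]
   Moreover, there are constants $C,\kappa>0$ such that, for every vertex $v$ and all $m,k\geq0$,
   \begin{equation}\label{eq:tail}
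      \Pro{\big|X_v^{(m)}-m/n\big|\geq k}\leq C\exp\big(-\ce^{\kappa k}\big).
   \end{equation}
\end{thm}

Here and in the next theorem, the constants and error terms depend on the degree and the expansion, but not on $m$.
The theorem applies, for instance, to all Cayley expanders.
Without any symmetry, the random fluctuations are still of order at most $\log\log n$.

\begin{thm}[All expanders]\label{thm:all}
   Let $G$ be an expander with constant maximum degree. For every $m\geq 0$ and all large $n$, with probability at least $1-n^{-2}$,
   \[
      \max_{v}\Big|X_v^{(m)}-\Ex{X_v^{(m)}}\Big|=\Oh(\log\log n).
   \]
\end{thm}

The expected loads, however, can be as uneven as the diameter allows.

\begin{thm}[Impact of symmetry]\label{thm:counter}
   There is a family of expanders with constant maximum degree, and $m_0=\Theta(n\log n)$, such that for every $m\geq0$, with probability $1-o(1)$,
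   \[
      X_{\max}^{(m+m_0)}\geq X_{\min}^{(m)}+5m_0/n .
   \]
   In particular, $X_{\max}^{(m_0)}-m_0/n=\Omega(\log n)$ with probability $1-o(1)$.
\end{thm}

This effect does not fade as more balls arrive: for every $m$, with high probability $X_{\max}-X_{\min}$ is $\Omega(\log n)$ at one of the times $m$ and $m+m_0$.

Our last result needs no bound on the degrees.
Let $\Delta$ be the maximum degree, let $\partial S$ be the set of edges leaving $S$, and let $B_v^r$ be the set of vertices within distance $r$ of $v$. Define
\[
   \Phi=\min_{0<|S|\leq n/2}\frac{|\partial S|}{\Delta|S|}
   \qquad\text{and}\qquad
   \vol(r)=\min_v|B_v^r| .
\]
By a bounded-degree expander we mean a graph with $\Delta=\Oh(1)$ and $\Phi=\Omega(1)$.

\begin{thm}[Arbitrary degrees]\label{thm:general}
   There is an absolute constant $C_0$ with the following property.
   Let $G$ be connected, let $r\geq 1$ be an integer with $\vol(r)\geq(C_0\Phi^{-3}\log n)^{14}$, and put $\ell=2r+2$.
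   For every $m\geq 0$, with probability at least $1-n^{-2}$, all vertices $v$ satisfy
   \[
      \Ex{X_v^{(m-\ell n)}}-2r-1\;\leq\; X_v^{(m)}\;\leq\;\Ex{X_v^{(m+\ell n)}}+2r+1,
   \]
   where $X^{(k)}=0$ for $k<0$.
   If $G$ is vertex transitive, it follows that $|X_v^{(m)}-m/n|\leq 4r+3$ for all $v$.
\end{thm}

The hypercube has $\Phi=1/\log_2n$, so a constant $r$ suffices and all loads are $m/n\pm\Oh(1)$ for every $m$.
For $m=n$, a constant maximum load on the hypercube was proved in~\cite[Theorem~1.4]{BSSS13}.

We do not optimize exponents, and we do not determine the leading constant in Theorem~\ref{thm:main}.
Our proofs use random tie breaking, whereas the main theorem of~\cite{BSSS13} also allows fixed tie-breaking rules.
The graphs in Theorem~\ref{thm:counter} are not regular, and we leave open whether Theorem~\ref{thm:main} holds for random regular graphs.

\medskip
{\bf Further Related Work.}
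In the graphical two-choice process, each ball chooses between the endpoints of a random edge.
Peres, Talwar and Wieder~\cite{PTW15} proved that the greedy rule keeps $X_{\max}-X_{\min}=\Oh(\log n)$ on regular expanders.
In that model no strategy can do better than $\Omega(\log n)$ for large $m$~\cite{BF22}, so Theorem~\ref{thm:main} separates the two models exponentially.

Several ingredients of our proofs come from earlier work.
Averaging over a neighborhood of polylogarithmic size, and then using the smoothness of the load vector, is the strategy of~\cite{BSSS13}. The idea of pushing balls towards the root of a tree appears in Theorem~1.5 of that paper, with an adversarial tie-breaking rule.
Our construction of the process is the classical random time change~\cite[Chapter~6]{EK86}.
Chatterjee~\cite{Cha21} combines concentration of measure with a random walk representation of derivatives for monotone growth models.
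For graphical two-choice allocation, Okechukwu~\cite{Oke26} shows that the position of one extra ball evolves by averaging steps that preserve the allocation rates, and uses this to prove lower bounds. A similar averaging structure appears in Section~\ref{sec:prelim}.
Sorting the values of a time-varying averaging process, as we do in Lemma~\ref{lem:large}, is a known device in the study of consensus~\cite{NOOT09,Chaz18}.
Our main new tool is Proposition~\ref{pro:key}, a deterministic estimate that does not depend on the number of balls.

\section{Basic properties}\label{sec:prelim}

Let $G=(V,E)$ be connected, with $n\geq 3$ vertices and diameter $D$.
Unless stated otherwise, $C$ and $\kappa$ are positive absolute constants that may change from line to line.
A vector $x\in\mathbb Z^V$ is \emph{smooth} if $|x_u-x_w|\leq1$ for every edge $\{u,w\}$.
Adding a ball at a local minimum preserves smoothness, so all load vectors are smooth~\cite[Lemma~2.2]{BSSS13}.
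In particular, every load is within $D$ of the average, and each move of a ball goes to a uniformly random neighbor among those of smaller load.
A \emph{median} of a vector is a number such that at most $n/2$ entries lie strictly above it and at most $n/2$ lie strictly below it.

Every set $S$ with $|S|\leq n/2$ has at least $\Phi|S|$ neighbors outside $S$. Hence
\begin{equation}\label{eq:growth}
   \vol(r)\geq\min\{(1+\Phi)^r,n/2\}\qquad\text{and}\qquad D\leq C\Phi^{-1}\log n .
\end{equation}

\begin{lem}[Level sets]\label{lem:levels}
   Let $x$ be smooth with an integer median $j$, and put $q=1/(1+\Phi)$.
   For every integer $i\geq0$, the sets $\{v\colon x_v\geq j+i\}$ and $\{v\colon x_v\leq j-i\}$ have size at most $nq^i$.
   The average of $x$ is within $1/\Phi$ of $j$.
\end{lem}
\begin{proof}
   The set $S_i=\{v\colon x_v\geq j+i\}$ contains $S_{i+1}$ and all its neighbors, and $|S_{i+1}|\leq n/2$. So $|S_{i+1}|\leq q|S_i|$.
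   The lower sets are treated in the same way. The last claim follows from $\sum_{i\geq1}q^i=1/\Phi$.
\end{proof}

We now construct the process in continuous time.
For a smooth $x$, let
\[
   \lambda_v(x)=\sum_{u\in V}\Pro{\text{a ball born at $u$ is placed on $v$, when the loads are $x$}}.
\]
Then $\sum_v\lambda_v(x)=n$. We have $\lambda_v(x)\geq1$ if $v$ is a local minimum, and $\lambda_v(x)=0$ otherwise.

A \emph{cell} is a pair $c=(v,j)$ with $j\geq1$. It represents the place of the $j$th ball on $v$, and we call $j$ its \emph{level}.
Give each cell a weight $\omega_c>0$.
While the load vector is $x$, the cell $(v,x_v+1)$ earns credit at rate $\lambda_v(x)$, for each $v$.
When its credit reaches its weight, the cell is \emph{filled} and $x_v$ increases by one.
Cells that reach their weights simultaneously are filled in any order. This is legitimate because a local minimum remains one when another vertex is raised.
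Let $T_c$ be the time at which $c$ is filled, and let $\sigma_m$ be the time of the $m$th filling, with $\sigma_0=0$.

Take the weights to be independent exponential variables of mean $1$.
Given the past, the credits still missing from the cells $(v,x_v+1)$ are again independent exponentials of mean $1$.
So the next filling occurs after an exponential time of rate $n$, and it occurs at $v$ with probability $\lambda_v(x)/n$.
Thus the load vectors at the times $\sigma_m$ form the local search allocation, and
\begin{equation}\label{eq:poisson}
   \Pro{\sigma_{m+k}-\sigma_m\leq k/(2n)}\leq \ce^{-\kappa k}.
\end{equation}

Next we describe how the filling times depend on the weights.
An \emph{order} is an infinite sequence of cells $c_1,c_2,\ldots$ obtained by starting from the empty configuration and repeatedly adding a ball at a local minimum.
By smoothness, an order contains every cell.
Fix an order, and let $x^k$ be the load vector after $k$ steps.

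For each vertex $y$, take an independent uniformly random permutation $\xi_y$ of its neighbors. These permutations are only an auxiliary device.
Let $\gamma_u(k)$ be the cell that a ball born at $u$ would fill in the configuration $x^k$, if it always moved from a vertex $y$ to the first neighbor of smaller load in $\xi_y$.
A search visits no vertex twice, so for each $k$ this has the law of the usual local search.
The \emph{trajectory} of $u$ is the sequence $\gamma_u(0),\gamma_u(1),\ldots$ with repetitions deleted.

\begin{lem}[Trajectories]\label{lem:traj}
   For every $u\in V$ the following hold.
   \begin{enumerate}
      \item[(i)] $\gamma_u(k)\neq\gamma_u(k-1)$ if and only if $\gamma_u(k-1)=c_k$.
      \item[(ii)] The trajectory starts at $(u,1)$ and passes through $(u,2),(u,3),\ldots$ in this order. We call its part from $(u,j)$ to $(u,j+1)$, endpoints included, its \emph{$j$th segment}. The cell $\gamma_u(k)$ lies on segment number $\max\{x^k_u,1\}$.
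      \item[(iii)] If $w$ is the first neighbor in $\xi_u$, and $(w,j)$ is filled after $(u,j)$, then the $j$th segment contains $(w,j)$.
   \end{enumerate}
\end{lem}
\begin{proof}
   Let step $k$ raise the vertex $z$. Since $z$ is a local minimum of $x^{k-1}$, a search that meets $z$ ends there.
   At any other vertex, step $k$ can change the set of lower neighbors only by deleting $z$. So a search that avoids $z$ is unchanged, which gives (i).
   Just before $(u,j)$ is filled, $u$ is a local minimum and $\gamma_u=(u,j)$. This gives (ii).
   In (iii), just before $(w,j)$ is filled, $w$ is a local minimum of load $j-1$ and $u$ has load $j$. So the search from $u$ moves to $w$ and stops.
\end{proof}

Let $f(c,c')$ be the expected number of trajectories that step from $c$ to $c'$.
It is zero unless $c'$ comes after $c$ in the order.
We also add an origin $c_0$, with $T_{c_0}=0$ and $f(c_0,(v,1))=1$ for all $v$.
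Let $\Lambda_c$ be the expected number of trajectories that visit the cell $c$. By Lemma~\ref{lem:traj},
\[
   \Lambda_c=\sum_{c'}f(c',c)=\sum_{c'}f(c,c')\geq1 .
\]
Given a finitely supported function $b$ on the cells, let $a$ be the finitely supported solution of
\begin{equation}\label{eq:adjoint}
   \Lambda_ca_c-\sum_{c'}f(c,c')\,a_{c'}=b_c\qquad\text{for all cells $c$}.
\end{equation}
It is zero after the last cell in the support of $b$, and is then computed backwards along the order.

\begin{lem}[Lipschitz property]\label{lem:lip}
   The function $F(\omega)=\sum_cb_cT_c$ depends on finitely many weights.
   It is Lipschitz for the Euclidean norm, with constant at most the supremum of $\|a\|_2$ over all orders.
\end{lem}
\begin{proof}
   Suppose that the cells are filled in a given order.
   By Lemma~\ref{lem:traj}(i), a cell $c$ that is still empty after step $k$ earns credit at rate $\sum_{l\leq k}f(c_l,c)$ until the next step. Therefore
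   \begin{equation}\label{eq:forward}
      \omega_c=\sum_{c'}f(c',c)\,(T_c-T_{c'}) .
   \end{equation}
   Multiplying by $a_c$, summing over $c$ and using~\eqref{eq:adjoint} gives $F(\omega)=\sum_ca_c\omega_c$.

   By smoothness there is a $K$ such that the first $K$ cells of every order include the support of $b$. Only finitely many cells can earn credit during these steps.
   For a prefix $\pi=(c_1,\ldots,c_K)$, the triangular system~\eqref{eq:forward} defines $T_{c_1},\ldots,T_{c_K}$ as linear functions of $\omega$.
   The process can follow $\pi$ exactly when $T_{c_1}\leq\cdots\leq T_{c_K}$ and $\sum_{l\leq K}f(c_l,c)(T_{c_K}-T_{c_l})\leq\omega_c$ for all $c\notin\pi$.
   These conditions define finitely many convex, relatively closed sets that cover the positive orthant.
   On each of them $F$ is linear with gradient $a$.
   Any line segment can be cut into finitely many closed pieces that each lie in one of these sets, and the lemma follows.
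\end{proof}

\section{Expander graphs}\label{sec:expander}

In this section we prove Theorems~\ref{thm:all} and~\ref{thm:general}. We first explain the idea.

We compare the average filling times of two large sets of cells.
By Lemma~\ref{lem:lip}, their difference is concentrated if $\|a\|_2$ is small for every order.
Equation~\eqref{eq:adjoint} describes an averaging process that runs backwards in time.
Expansion forces $a$ to vary a lot along the trajectories, and one would like to conclude that the averaging dissipates a lot of energy.
The difficulty is that $\Lambda_c$ can be as large as $n$, so a segment may consist of many tiny steps, which dissipate very little.
We therefore use a second potential, the sum of the largest values, which is most sensitive to the cells with large $\Lambda_c$.
H\"older's inequality combines the two bounds into the following estimate.

\begin{pro}\label{pro:key}
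   Suppose that $\sum_cb_c=0$, that $\|b\|_1\leq2$, and that the levels of the cells in the support of $b$ lie among $H$ consecutive integers.
   Then, for every order,
   \[
      \|a\|_2\leq C\,\Phi^{-3}\,\|b\|_2^{1/7}+C\sqrt{(H+D)/n}.
   \]
\end{pro}

Until the proposition is proved, the order is fixed and all expectations are over auxiliary randomness.
Write $A=\|a\|_2$ and $\epsilon=\|b\|_2$.
For a cell $c$, let $Z_c=a_{c'}$, where $c'$ is drawn with probability $f(c,c')/\Lambda_c$. Then~\eqref{eq:adjoint} reads
\begin{equation}\label{eq:mean}
   \Lambda_c\,\Ex{Z_c-a_c}=-b_c .
\end{equation}
Let $\nu_k$ be the sum, over $u\in V$, of the laws of $a_{\gamma_u(k)}$.
This is a measure of total mass $n$ on $\mathbb R$, and $\nu_k=n\delta_0$ for large $k$.
By Lemma~\ref{lem:traj}(i), for $c=c_k$ there is a nonnegative measure $\rho$ such that
\begin{equation}\label{eq:step}
   \nu_{k-1}=\rho+\Lambda_c\,\delta_{a_c}
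   \qquad\text{and}\qquad
   \nu_k=\rho+\Lambda_c\operatorname{law}(Z_c).
\end{equation}
Backward induction using~\eqref{eq:mean} and~\eqref{eq:step} gives
\begin{equation}\label{eq:mass}
   \int t\,d\nu_k(t)=\sum_{l>k}b_{c_l}
   \qquad\text{and}\qquad
   \int|t|\,d\nu_k(t)\leq\|b\|_1\leq2 .
\end{equation}
Finally, define $s_c=\Ex{\min\{|Z_c-a_c|,|a_c|\}}$.

\begin{lem}[Dissipation]\label{lem:diss}
   We have
   \[
      \sum_c\Lambda_c\,\Ex{(Z_c-a_c)^2}\leq2\epsilon A
      \qquad\text{and}\qquad
      \sum_{c\colon a_c\neq0}\Lambda_c\,s_c^2\,|a_c|^{-1/2}\leq C\sqrt{\epsilon A}.
   \]
\end{lem}
\begin{proof}
   Let $\psi\geq0$ be convex and differentiable with $\psi(0)=0$, and let $R(z,y)=\psi(z)-\psi(y)-\psi'(y)(z-y)$.
   By~\eqref{eq:mean} and~\eqref{eq:step}, for $c=c_k$,
   \[
      \int\psi\,d\nu_{k-1}-\int\psi\,d\nu_k=b_c\,\psi'(a_c)-\Lambda_c\,\Ex{R(Z_c,a_c)} .
   \]
   Summing over $k$ and using $\int\psi\,d\nu_0\geq0$, we get
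   \[
      \sum_c\Lambda_c\,\Ex{R(Z_c,a_c)}\leq\sum_cb_c\,\psi'(a_c).
   \]
   The choice $\psi(t)=t^2$ gives the first bound.

   For the second, take $\psi(t)=|t|^{3/2}$. For $y\neq0$ we have $\psi''\geq\frac12|y|^{-1/2}$ between $0$ and $2y$. Hence $R(z,y)\geq\frac14|y|^{-1/2}\min\{|z-y|,|y|\}^2$.
   The claim follows from Jensen's inequality and the bound
   $\sum_c|b_c||a_c|^{1/2}\leq\|b\|_1^{1/2}\big(\sum_c|b_ca_c|\big)^{1/2}\leq\sqrt{2\epsilon A}$.
\end{proof}

The next bound carries an extra factor $\Lambda_c$.

\begin{lem}[Cells with large flow]\label{lem:large}
   We have $\sum_c\Lambda_c^2\,s_c\,|a_c|^{3/2}\leq C$.
\end{lem}
\begin{proof}
   Since $b$ can be replaced by $-b$, it suffices to sum over the cells with $a_c>0$.
   For $y>0$, define
   \[
      L_k(y)=\max\Big\{\int t\,d\nu'(t)\colon\ 0\leq\nu'\leq\nu_k,\ \nu'(\mathbb R)\leq y\Big\}.
   \]
   Then $L_0(y)\geq0$, and $L_k(y)=0$ for large $k$.

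   Let $c=c_k$ be any cell. Write an optimal measure for $L_{k-1}(y)$ as $\rho'+\theta\Lambda_c\delta_{a_c}$, where $0\leq\rho'\leq\rho$ and $\theta\in[0,1]$.
   Put $\eta=\min\{\theta,1-\theta\}$ and $p=\Pro{Z_c>a_c}$, and define
   \[
      g(z)=\theta+\eta\,\big(\mathbf 1(z>a_c)-p\big).
   \]
   Then $0\leq g\leq1$ and $\Ex{g(Z_c)}=\theta$. So $\rho'+\Lambda_c\,g\cdot\operatorname{law}(Z_c)$ is a feasible measure for $L_k(y)$. Moreover,
   \[
      \Ex{g(Z_c)(Z_c-a_c)}=\frac\eta2\,\Ex{|Z_c-a_c|}+\Big(\theta+\eta\big(\tfrac12-p\big)\Big)\Ex{Z_c-a_c},
   \]
   and the coefficient of the last expectation lies in $[0,1]$. With~\eqref{eq:mean}, this yields
   \begin{equation}\label{eq:lorenz}
      L_{k-1}(y)\leq L_k(y)+|b_c|-\tfrac12\,\eta\,\Lambda_cs_c .
   \end{equation}

   Now suppose that $a_c>0$. Let $y_c=\rho((a_c,\infty))$ and $I_c=[y_c+\Lambda_c/4,\;y_c+3\Lambda_c/4]$.
   For $y\in I_c$, an optimal measure consists of all the mass above $a_c$ and mass $y-y_c$ at $a_c$. So we may take $\eta\geq1/4$.
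   Summing~\eqref{eq:lorenz} over all $k$ shows that, for every $y>0$,
   \begin{equation}\label{eq:eachy}
      \sum_{c\colon a_c>0,\ y\in I_c}\Lambda_cs_c\leq 8\|b\|_1\leq16 .
   \end{equation}
   We have $\Lambda_c\geq1$, and $(y_c+\Lambda_c)a_c\leq2$ by~\eqref{eq:mass}. Hence $I_c\subseteq[1/4,\,2/a_c]$, and
   $\int_{I_c}y^{-3/2}\,dy\geq\frac12\Lambda_c(a_c/2)^{3/2}$.
   Integrating~\eqref{eq:eachy} against $y^{-3/2}\,dy$ over $[1/4,\infty)$ proves the lemma.
\end{proof}

Let $\varphi(t)=t|t|$, and let
\[
   W=\sum_c\Lambda_c\,\Ex{|\varphi(Z_c)-\varphi(a_c)|}.
\]
This is the expected total variation of $\varphi(a)$ along all $n$ trajectories.
The following lemma is the only step of the proposition that uses expansion.

\begin{lem}[Expansion]\label{lem:exp}
   We have $A^2\leq C\Phi^{-3}W+C(H+D)/n$.
\end{lem}
\begin{proof}
   Write $W=\sum_{j\geq1}W_j$, where $W_j$ is the contribution of the $j$th segments.
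   Let $\mu_j$ be a median of $(a_{(v,j)})_{v\in V}$.
   For a fixed $u$, the events ``$w$ is first in $\xi_u$'' are disjoint, and each has probability at least $1/\Delta$.
   Assign each edge to the endpoint whose cell of level $j$ is filled first. Lemma~\ref{lem:traj}(iii) and Lemma~\ref{lem:coarea} then give
   \[
      W_j\geq\frac1\Delta\sum_{\{u,w\}\in E}\big|\varphi(a_{(u,j)})-\varphi(a_{(w,j)})\big|
      \geq\Phi\sum_{v\in V}\big|\varphi(a_{(v,j)})-\varphi(\mu_j)\big| .
   \]
   Note that $(y-z)^2\leq2|\varphi(y)-\varphi(z)|$ for all real $y,z$.
   Hence, for any choice of a (random) cell $e_u$ on the $j$th segment of each vertex $u$,
   \begin{equation}\label{eq:segment}
      \sum_{u\in V}\Ex{(a_{e_u}-\mu_j)^2}\leq 2\big(W_j+W_j/\Phi\big)\leq 4W_j/\Phi .
   \end{equation}
   Taking $e_u=(u,j)$ gives
   \begin{equation}\label{eq:split}
      A^2\leq8W/\Phi+2n\sum_{j\geq1}\mu_j^2 .
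   \end{equation}
   The cell $(u,j+1)$ lies on both segments $j$ and $j+1$. So~\eqref{eq:segment} and the triangle inequality also give
   \begin{equation}\label{eq:medians}
      \sqrt n\,|\mu_{j+1}-\mu_j|\leq2\Phi^{-1/2}\big(\sqrt{W_j}+\sqrt{W_{j+1}}\big).
   \end{equation}

   It remains to bound the medians. Fix $j\geq1$, and let $k$ be the first step at which at least $n/2$ vertices have load at least $j$.
   The vector $h_u=\max\{x^k_u,1\}$ is smooth and has median $j$. With $\beta_j=\int t\,d\nu_k(t)$, we have
   \[
      n\mu_j-\beta_j=\sum_{u}\Ex{\mu_{h_u}-a_{\gamma_u(k)}}+\sum_u(\mu_j-\mu_{h_u}).
   \]
   By Lemma~\ref{lem:levels}, at most $nq^{|i-j|}$ vertices have $h_u=i$. For each of them, $\gamma_u(k)$ lies on the $i$th segment.
   By~\eqref{eq:segment} and Cauchy--Schwarz, the first sum is at most $2\sqrt{n/\Phi}\sum_iq^{|i-j|/2}\sqrt{W_i}$ in absolute value.
   In the second sum, expand $\mu_j-\mu_{h_u}$ into consecutive differences.
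   By Lemma~\ref{lem:levels}, the difference $\mu_{i+1}-\mu_i$ occurs at most $nq^{\max\{|i-j|,|i+1-j|\}}$ times.
   By~\eqref{eq:medians}, the second sum is therefore at most $4\sqrt{n/\Phi}\sum_iq^{|i-j|}\sqrt{W_i}$ in absolute value. Thus
   \[
      \sqrt n\,|\mu_j|\leq\frac{|\beta_j|}{\sqrt n}+6\Phi^{-1/2}\sum_{i\geq1}q^{|i-j|/2}\sqrt{W_i}.
   \]
   Since $\sum_{i\in\mathbb Z}q^{|i|/2}\leq C/\Phi$, Young's convolution inequality gives
   \[
      n\sum_j\mu_j^2\leq\frac2n\sum_j\beta_j^2+C\Phi^{-3}W .
   \]
   By~\eqref{eq:mass}, $|\beta_j|\leq2$, and $\beta_j=0$ if all or none of the cells in the support of $b$ are filled by step $k$.
   All entries of $x^k$ lie in $[j-D,j+D]$, so at most $H+2D$ of the numbers $\beta_j$ are nonzero.
   Inserting this into~\eqref{eq:split} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:key}}]
   For all real $y,z$,
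   \[
      |\varphi(z)-\varphi(y)|\leq(z-y)^2+2|y||z-y|\leq3(z-y)^2+2|y|\min\{|z-y|,|y|\}.
   \]
   Hence $W\leq6\epsilon A+2\sum_c\Lambda_cs_c|a_c|$ by Lemma~\ref{lem:diss}.
   Summing over the cells with $a_c\neq0$, H\"older's inequality and Lemmas~\ref{lem:diss} and~\ref{lem:large} give
   \[
      \sum_c\Lambda_cs_c|a_c|
      \leq\Big(\sum_c\Lambda_cs_c^2|a_c|^{-1/2}\Big)^{1/3}\Big(\sum_c\Lambda_c^2s_c|a_c|^{3/2}\Big)^{1/3}\Big(\sum_ca_c^2\Big)^{1/3}
      \leq C(\epsilon A)^{1/6}A^{2/3}.
   \]
   Lemma~\ref{lem:exp} now yields
   \[
      A^2\leq C\Phi^{-3}\epsilon A+C\Phi^{-3}\epsilon^{1/6}A^{5/6}+C(H+D)/n .
   \]
   One of the three terms on the right is at least $A^2/3$.
   So $A$ is at most $C\Phi^{-3}\epsilon$, or $C\Phi^{-18/7}\epsilon^{1/7}$, or $C\sqrt{(H+D)/n}$.
   Since $\epsilon\leq2$ and $\Phi\leq1$, the proposition follows.
\end{proof}

We return to random weights. For a fixed radius $r$, define
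\[
   \bar T_v(j)=\frac1{|B_v^r|}\sum_{u\in B_v^r}T_{(u,j)}\qquad(j\geq1).
\]
By smoothness, these averages are related to the loads as follows:
\begin{equation}\label{eq:sandwich}
   X_v^{(m)}\geq j+r\ \Longrightarrow\ \bar T_v(j)\leq\sigma_m,
   \qquad\qquad
   X_v^{(m)}<j-r\ \Longrightarrow\ \bar T_v(j)>\sigma_m .
\end{equation}

\begin{lem}[Concentration]\label{lem:conc}
   Let $v,w\in V$, let $i,j\geq1$ with $|i-j|\leq5D$, and let $F=\bar T_v(i)-\bar T_w(j)$. Then
   \[
      \Pro{|F-\Ex F|\geq1/4}\leq C\exp\big(-\kappa\,\Phi^3\vol(r)^{1/14}\big).
   \]
\end{lem}
\begin{proof}
   The coefficients $b$ of $F$ satisfy the assumptions of Proposition~\ref{pro:key}, with $H=5D+1$ and $\|b\|_2\leq2\vol(r)^{-1/2}$.
   By~\eqref{eq:growth} and $\vol(r)\leq n$, we have $\sqrt{(H+D)/n}\leq C\Phi^{-3}\vol(r)^{-1/14}$.
   Lemma~\ref{lem:lip} then shows that $F$ is Lipschitz with constant $C\Phi^{-3}\vol(r)^{-1/14}$. Now apply Lemma~\ref{lem:poincare}.
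\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:general}}]
   We may assume that $r\leq D$, since the statement for $r=D$ implies it for larger $r$.
   Taking $C_0$ large forces $n$ to be large.
   Let $Y$ be an independent copy of $X$, and use primes for its times. We claim that, for every $m\geq 0$,
   \begin{equation}\label{eq:twocopies}
      \Pro{X_v^{(m)}\leq Y_v^{(m+\ell n)}+2r\ \text{ for all $v$}}\geq1-n^{-5}.
   \end{equation}
   Write $m'=m+\ell n$, and suppose that $X_v^{(m)}\geq Y_v^{(m')}+2r+1$ for some $v$.
   For $i=Y_v^{(m')}+r+1$, we get from~\eqref{eq:sandwich} that
   \[
      \bar T_v(i)\leq\sigma_m\qquad\text{and}\qquad\bar T'_v(i)>\sigma'_{m'} .
   \]
   The vector $Y^{(m')}-X^{(m+n)}$ has average $2r+1$, so some $w$ satisfies $Y_w^{(m')}\geq X_w^{(m+n)}+2r+1$.
   For $j=X_w^{(m+n)}+r+1$, we get in the same way that
   \[
      \bar T_w(j)>\sigma_{m+n}\qquad\text{and}\qquad\bar T'_w(j)\leq\sigma'_{m'} .
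   \]
   Thus $F=\bar T_v(i)-\bar T_w(j)$ and its copy $F'$ satisfy $F<\sigma_m-\sigma_{m+n}$ and $F'>0$.
   Unless $\sigma_{m+n}-\sigma_m\leq1/2$, one of $F$ and $F'$ is at distance at least $1/4$ from their common mean.
   Every load is within $D$ of the average. So $|i-j|\leq 2D+2r+1\leq5D$, and $(v,w,i,j)$ lies in a deterministic set of size at most $n^2(2D+1)^2\leq 4n^4$.
   For large $C_0$, the claim follows from~\eqref{eq:poisson}, Lemma~\ref{lem:conc} and a union bound.

   Now let $J=\big\lceil\mathbf E[Y_v^{(m')}]\big\rceil$.
   The integer-valued variable $Y_v^{(m')}-J$ has nonpositive mean and is at least $-2D-1$. So it is nonpositive with probability at least $1/(2D+2)\geq1/(2n)$.
   By independence and~\eqref{eq:twocopies},
   \[
      \Pro{X_v^{(m)}>J+2r}\leq2n^{-4}.
   \]
   The lower bound in the theorem is trivial for $m<\ell n$. For $m\geq\ell n$ it follows symmetrically from~\eqref{eq:twocopies}, with $m-\ell n$ in place of $m$.
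   A union bound over $v$ finishes the proof of the first statement.
   The second holds because $\mathbf E[X_v^{(k)}]=k/n$ for $k\geq 0$ on a vertex-transitive graph.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:all}}]
   By~\eqref{eq:growth}, Theorem~\ref{thm:general} applies with $r=\Oh(\log\log n)$.
   It remains to show that, for all $v$ and all $k$,
   \begin{equation}\label{eq:speed}
      \Ex{X_v^{(k+\ell n)}}-\Ex{X_v^{(k)}}\leq\Ex{X_{\max}^{(\ell n)}}=\Oh(\log\log n).
   \end{equation}
   We use two known results.
   First, under a suitable coupling, inserting an extra ball into the sequence of arrivals decreases no load~\cite[Lemma~2.6]{BSSS13}.
   After the first $\ell n$ balls, insert extra balls at vertices of minimum load until all loads equal $X_{\max}^{(\ell n)}$.
   The remaining $k$ balls then behave as they would in the empty configuration. This proves the inequality in~\eqref{eq:speed} for $k\geq0$, and it is trivial for $k<0$.

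   Second, on any graph of bounded degree and for $m\geq n$, we have $X_{\max}^{(m)}=\Oh(m/n+R)$ with probability at least $1-1/n$, where $R=\min\{t\in\mathbb N\colon t\vol(t)\geq\log n\}$~\cite[Theorem~1.2]{BSSS16}.
   Here $R=\Oh(\log\log n)$, and $X_{\max}^{(\ell n)}\leq\ell+D$ always holds. This gives the last bound in~\eqref{eq:speed}.
\end{proof}

\section{Vertex-transitive expanders}\label{sec:transitive}

In this section the constants may depend on $\Delta$ and $\Phi$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
   We first prove the \emph{tail bound}~\eqref{eq:tail}. Let $K=\lceil1/\Phi\rceil$ and $1\leq r\leq D$.
   By transitivity, $\bar T_v(j)-\bar T_w(j)$ has mean zero for all $v$, $w$ and $j$.

   Let $j=\lceil m/n\rceil+K+r+2$, and suppose that $X_v^{(m)}\geq j+r$.
   By Lemma~\ref{lem:levels}, at least half of the vertices $w$ satisfy $X_w^{(m+n)}\leq m/n+1+K<j-r$.
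   By~\eqref{eq:sandwich}, each of them has
   \[
      \bar T_w(j)-\bar T_v(j)>\sigma_{m+n}-\sigma_m .
   \]
   Apply Markov's inequality to the number of $w$ with $\bar T_w(j)-\bar T_v(j)\geq1/4$. Together with~\eqref{eq:poisson} and Lemma~\ref{lem:conc}, it bounds the probability of this event by $C\exp(-\kappa\vol(r)^{1/14})$.

   Next let $j=\lfloor m/n\rfloor-K-r-1$, and suppose that $X_v^{(m)}<j-r$. This forces $j\geq1$ and $m\geq n$.
   At least half of the vertices $w$ satisfy $X_w^{(m-n)}\geq j+r$, and hence $\bar T_v(j)-\bar T_w(j)>\sigma_m-\sigma_{m-n}$.
   The same bound follows. Altogether,
   \[
      \Pro{\big|X_v^{(m)}-m/n\big|\geq2r+K+3}\leq C\exp\big(-\kappa\vol(r)^{1/14}\big).
   \]
   By~\eqref{eq:growth}, $\vol(r)\geq\ce^{\kappa r}$ for $r\leq D$. For $r>D$ the event is empty. This proves~\eqref{eq:tail}.
   A union bound over $v$ then shows that all loads are $m/n\pm\Oh(\log\log n)$ with probability $1-o(1)$.

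   We turn to the \emph{lower bound} on the maximum load.
   Let $k=\lfloor\frac12\log_\Delta\log n\rfloor$ and $J=\lceil m/n\rceil+k$, and let $d(u,w)$ denote graph distance.
   Define the \emph{deficit} of a vertex $u$ in a load vector $x$ as
   \[
      \sum_{w\in V}\big(J-d(u,w)-x_w\big)_+ .
   \]
   At most $\Delta^i$ vertices are at distance $i$ from $u$, and $J\leq(m-n)/n+k+2$.
   The variables $(m-n)/n-X_w^{(m-n)}$ all have the same law; let $Q$ have this law.
   By~\eqref{eq:tail}, the expected deficit of $u$ after $m-n$ balls is at most
   \[
      \sum_{i\geq0}\Delta^i\,\Ex{(Q+k+2-i)_+}
      \leq\Delta^{k+2}\sum_{i\in\mathbb Z}\Delta^i\,\Ex{(Q-i)_+}
      =\Oh\big(\sqrt{\log n}\big).
   \]
   Let $s=\lceil(\log n)^{3/4}\rceil$.
   By Markov's inequality, with probability $1-o(1)$ at least $n/2$ vertices have deficit at most $s$ at that time.
   By Lemma~\ref{lem:births}, with probability $1-o(1)$ one of them, say $u$, is the birthplace of at least $s$ of the last $n$ balls.

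   Suppose that $X_u^{(m)}<J$.
   Each of these $s$ balls descends one level with every move, so it is placed on a vertex $w$ whose load is at most $J-1-d(u,w)$.
   It therefore reduces the deficit of $u$ by one. No ball increases the deficit, so the final deficit is zero.
   But the term $w=u$ is positive, a contradiction. Hence $X_{\max}^{(m)}\geq m/n+k$.
\end{proof}

\section{Impact of symmetry}\label{sec:counter}

We construct a tree in which every vertex far from the leaves is filled quickly by the balls born at its children.
Three different degrees allow this to happen at all depths at once, even with random tie breaking.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:counter}}]
   Let $p\geq10$ be a large integer constant.
   Take a rooted tree with all leaves at depth $h$. The \emph{type} of an internal vertex is its depth modulo $3$.
   Vertices of types $0$, $1$ and $2$ have $p$, $p^3$ and $p^2$ children, respectively.
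   Obtain $G$ by adding the edges of a $4$-regular expander on the set of leaves.
   The maximum degree is $p^3+1$, and $h=\Theta(\log n)$.

   To see that $G$ is an expander, let $|S|\leq n/2$.
   If at least $|S|/5$ vertices of $S$ are internal, they have at least $2|S|$ children, so $|\partial S|\geq|S|$.
   Otherwise $S$ contains at least $4|S|/5$ leaves. Since there are at least $9n/10$ leaves, $S$ also misses at least $2n/5\geq4|S|/5$ of them.
   The expander on the leaves then gives $|\partial S|=\Omega(|S|)$.

   We use the continuous-time process of Section~\ref{sec:prelim}. Put $\tau=1/100$.
   Let $v$ have depth at most $h-4$. Condition on the process up to a time $t$, and let $j$ be the minimum load in $B_v^4$ at that time.
   Call a vertex \emph{raised} once its load exceeds $j$. We claim that, for large $p$ and an absolute constant $\kappa>0$,
   \begin{equation}\label{eq:fast}
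      \Pro{\text{$v$ is not raised by time $t+4\tau$}}\leq\delta:=\ce^{-\kappa p}.
   \end{equation}

   Every $y\in B_v^3$ is a local minimum until it is raised.
   Until then, $\lambda_y\geq1$, and each raised child $w$ of $y$ contributes at least $1/\deg(w)$ to $\lambda_y$.
   Let $\omega'_y$ be the credit missing from the cell $(y,j+1)$ at time $t$, with $\omega'_y=0$ if $y$ is already raised.
   For the vertices that are not yet raised, these are independent exponentials of mean $1$.
   Let $U$ consist of $v$, its children and its grandchildren, so that $|U|\leq p^6$.
   By Chernoff's bound and a union bound, the following two statements hold with probability at least $1-\ce^{-\kappa p}$:
   \begin{itemize}
      \item every $y\in U$ of type $2$ has at least $\tau p^2/4$ children $w$ with $\omega'_w\leq\tau$;
      \item every $y\in U$ has $\omega'_y\leq\tau^2p/8$.
   \end{itemize}
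   Suppose that they hold. Then any $y\in U$ is raised within time $\tau$ once its rate stays at least $\tau p/8$.
   \begin{enumerate}
      \item The children $w$ in the first statement are raised by time $t+\tau$, and they have degree $p+1$.
      From then on, an unraised $y\in U$ of type $2$ has $\lambda_y\geq\tau p^2/(4(p+1))\geq\tau p/8$. So all vertices of type $2$ in $U$ are raised by time $t+2\tau$.
      \item Let $y$ have type $1$ and be either $v$ or a child of $v$.
      All its children are raised by time $t+2\tau$. From then on, $\lambda_y\geq p^3/(p^2+1)\geq p/2$ while $y$ is unraised. So $y$ is raised by time $t+3\tau$.
      \item If $v$ has type $0$, all its children and grandchildren are raised by time $t+3\tau$.
      While $v$ is unraised, it is then the only lower neighbor of each of its children, so $\lambda_v\geq p$. Hence $v$ is raised by time $t+4\tau$.
   \end{enumerate}
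   This covers all three types of $v$ and proves~\eqref{eq:fast}.

   Now let $g_v(i)$ be the load of $v$ at time $\sigma_m+4\tau i$, minus $X_{\min}^{(m)}$.
   Let $M_i$ be the maximum of $\mathbf E\big[\delta^{g_v(i)}\big]$ over all $v$ of depth at most $h-4i$. Then $M_0\leq1$.
   Since $|B_v^4|\leq p^{13}$, the claim and the strong Markov property give, for $v$ of depth at most $h-4(i+1)$,
   \[
      \Ex{\delta^{g_v(i+1)}}\leq2\delta\,\Ex{\max_{w\in B_v^4}\delta^{g_w(i)}}\leq2\delta p^{13}M_i .
   \]
   Take $i=\lfloor h/4\rfloor$. By Markov's inequality, for large $p$ the root $o$ satisfies
   \[
      \Pro{g_o(i)\leq i/2}\leq\big(2p^{13}\sqrt\delta\,\big)^i\leq2^{-i}.
   \]
   Finally, let $m_0=\lceil8\tau in\rceil=\Theta(n\log n)$.
   By~\eqref{eq:poisson}, $\sigma_{m+m_0}\geq\sigma_m+4\tau i$ with probability $1-o(1)$.
   Since $i/2\geq5m_0/n$ for large $n$, the theorem follows.
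\end{proof}

\appendix
\section{Standard technical results}

The first lemma is the usual consequence of the dimension-free Poincar\'e inequality for products of exponential measures.

\begin{lem}[\cite{GM83,BL97}]\label{lem:poincare}
   There are absolute constants $C,\kappa>0$ with the following property.
   Let $\omega$ be a vector of $N$ independent exponential variables of mean $1$, and let $F\colon(0,\infty)^N\to\mathbb R$ be $L$-Lipschitz for the Euclidean norm.
   Then, for all $t\geq0$,
   \[
      \Pro{|F(\omega)-\Ex{F(\omega)}|\geq t}\leq C\ce^{-\kappa t/L}.
   \]
\end{lem}

\begin{lem}\label{lem:coarea}
   If $g\in\mathbb R^V$ has median $\mu$, then
   $\sum_{\{u,w\}\in E}|g_u-g_w|\geq\Delta\Phi\sum_{v}|g_v-\mu|$.
\end{lem}
\begin{proof}
   The left side equals $\int_\mu^\infty|\partial\{g>t\}|\,dt+\int_{-\infty}^\mu|\partial\{g<t\}|\,dt$.
   All these sets have size at most $n/2$, so the definition of $\Phi$ applies to them.
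\end{proof}

\begin{lem}\label{lem:births}
   Fix a set $S$ of at least $n/2$ vertices, and let $s=\lceil(\log n)^{3/4}\rceil$.
   Among $n$ independent uniform birthplaces, some vertex of $S$ occurs at least $s$ times with probability $1-o(1)$.
\end{lem}
\begin{proof}
   A given vertex occurs exactly $s$ times with probability $\binom ns n^{-s}(1-1/n)^{n-s}\geq s^{-s}/\ce=n^{-o(1)}$.
   The counts of the vertices are negatively associated~\cite{DR98}.
   So the probability that all counts in $S$ are below $s$ is at most $(1-n^{-o(1)})^{n/2}=o(1)$.
\end{proof}

\end{document}
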